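\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremnn}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pik}{\pi_1^{\mathrm{k\acute et}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Clop}{Clop}

\begin{document}

\title{A short proof of the log homotopy exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Talpo's homotopy exact sequence for the logarithmic fundamental group of a proper, log smooth and saturated morphism of fs log schemes. Root stacks and the log Stein factorization are replaced by an elementary lemma on monoids and by the sheaf of open and closed subsets of a cover. We also prove the short exact sequence over a log point.
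\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the sequence that relates the fundamental groups of the fiber, the total space and the base of a family of log schemes.

A fibration of topological spaces $X\to S$ with path connected base and fiber gives an exact sequence
$$
\pi_1(X_s,x)\longrightarrow \pi_1(X,x)\longrightarrow \pi_1(S,s)\longrightarrow 1.
$$
Grothendieck obtained the same sequence for \'etale fundamental groups when $X\to S$ is a proper flat morphism of locally noetherian schemes with geometrically reduced and connected fibers \cite[X.1.4]{SGA1}. The geometric point is that a finite \'etale cover of $X$ again has reduced fibers over $S$, which forces the connected components of these fibers to vary in a locally constant way.

In logarithmic geometry the fundamental group classifies finite Kummer \'etale covers. These can ramify along a fiber, so reducedness is lost and the classical argument does not apply as it stands. Hoshi \cite{hoshi} dealt with this over a log regular base by constructing a log Stein factorization. Talpo \cite{talpo} constructed one for saturated morphisms over any fs base over a field. He turns Kummer \'etale covers into \'etale covers of root stacks, forms the Stein factorization of a morphism of stacks, and returns to log schemes through coarse moduli spaces. There is also a homotopy sequence for fundamental groups defined by connections, due to Di Proietto and Shiho \cite{dipr}.

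Our purpose is to give a simpler proof of the main result of \cite{talpo}, which is the following.

\begin{theoremnn}[Theorems \ref{thm:main} and \ref{thm:point}]
Let $f\colon X\to S$ be a proper, finitely presented and log geometrically connected morphism of connected fs log schemes over a field $k$. Fix log geometric points $s\to S$ and $x\to X_s$, and consider the sequence
$$
\pik(X_s,x)\longrightarrow \pik(X,x)\longrightarrow \pik(S,s)\longrightarrow 1.
$$
\begin{enumerate}
\item If $f$ is log smooth and saturated, the sequence is exact.
\item If $S$ is a log point and $s$ is strict, then, with no further assumption on $f$, the sequence is exact and its first map is injective.
\end{enumerate}
\end{theoremnn}

In \cite{talpo} the point $s$ is called the image of $x$. In (1) it can be any log geometric point through which $x\to S$ factors. In (2) it has to be understood as a strict one (see Section \ref{sec:fibers}), as it is in the proof given there. Otherwise the assertion can fail, as we show in Remark \ref{rmk:sharp}.

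The proof of (1) has three steps. Let $Y\to X$ be a finite Kummer \'etale cover. First, $Y\to S$ becomes saturated after extracting roots on $S$, and then the Stein factorization of ordinary schemes applies to it. Second, it follows that the open and closed subsets of $Y$ form a finite locally constant sheaf on $S$. This sheaf is defined globally from the start, so there is no factorization to glue and no uniqueness or functoriality to check. Third, the kernel of $\pik(X,x)\to\pik(S,s)$ acts trivially on this sheaf, so it preserves each connected component of $Y_s$. This gives exactness in the middle. No stacks are involved, and the background facts listed in Section \ref{sec:prelim} are all used in \cite{talpo} as well.

The first step is not a new statement. Lepage records it without proof in \cite[\S 1.1]{lepage}, as a refinement of a general result on making integral morphisms saturated by base change, and Hoshi also uses ramified base changes to study fibers. We prove the case we need directly. Representing open and closed subsets by an \'etale object is a classical device \cite[\S 18.5]{EGA}. For (2) we use, as Talpo does, the limit argument of \cite[IX.6.1]{SGA1}, in a form that needs no computation of Galois groups. We add a lemma that allows $s$ to have an arbitrary residue field.

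\subsection*{Conventions}

All log schemes are saturated and defined over a field $k$. Fibered products are formed among saturated log schemes, and we write $X_T$ for $X\times_ST$. The underlying scheme of $X$ is $\underline X$, and $\Mb_X=M_X/\mathcal O_X^\times$. Stalks are taken at geometric points.

The letter $n$ always denotes a positive integer invertible in $k$. For a sharp fs monoid $P$ we regard $\frac1nP$ as a submonoid of $P^\gp\otimes\bQ$, and we put $P_\infty=\bigcup_n\frac1nP$. Connected spaces are non-empty.

\section{Preliminaries}\label{sec:prelim}

\subsection{Log schemes}

Our reference for log geometry is \cite{ogus}. A homomorphism $P\to Q$ of saturated monoids is \emph{saturated} if, for every $P\to P'$, the pushout $Q\oplus_PP'$ is integral when $P'$ is integral and saturated when $P'$ is saturated. A morphism of fs log schemes is saturated if it induces saturated homomorphisms on the stalks of $M$, or equivalently on those of $\Mb$. This property is stable under base change \cite{tsuji}.

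We use three standard facts. The first holds because, by the definition, the fibered product needs no saturation.

\begin{itemize}
\item[(S1)] If $X\to S$ is saturated, the underlying scheme of $X_T$ is $\underline X\times_{\underline S}\underline T$.
\item[(S2)] A log smooth and saturated morphism of fs log schemes is flat, with geometrically reduced fibers \cite[Theorems IV.4.3.5 and IV.4.3.6]{ogus}.
\item[(S3)] A proper, flat and finitely presented morphism of schemes with geometrically reduced fibers factors as a proper morphism with geometrically connected fibers, followed by a finite \'etale morphism \cite[Tags 03H2 and 0BUN]{stacks}.
\end{itemize}

We write $\Clop(Z)$ for the set of open and closed subsets of a space $Z$. We will need the following observation.

\begin{itemize}
\item[(S4)] If $Z'\to Z$ is a closed continuous map with connected fibers, then pullback $\Clop(Z)\to\Clop(Z')$ is bijective.
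\end{itemize}

Indeed, an open and closed subset of $Z'$ is a union of fibers, so its image and the image of its complement are complementary closed sets.

\subsection{Log geometric fibers}\label{sec:fibers}

A \emph{log point} is an fs log scheme whose underlying scheme is the spectrum of a field. A \emph{log geometric point} of $S$ is a morphism $s=\Spec(\Omega\to K)\to S$, where $K$ is a separably closed field, $\Omega$ is a sharp saturated monoid on which multiplication by every $n$ is bijective, and $\Omega\setminus\{0\}$ maps to $0\in K$.

Suppose that $S$ is fs, and let $P$ be the stalk of $\Mb_S$ at $s$. Following \cite{talpo}, we call $s$ \emph{strict} if the induced map $P_\infty\to\Omega$ is an isomorphism. Given a chart of $S$ by $P$ on an \'etale neighborhood of $s$, the map $P\to M_s$ extends to $P_\infty\to M_s$: choose compatible roots in $M_s^\gp$ of the images of a basis of $P^\gp$. Hence $s$ factors through a strict log geometric point $\Spec(P_\infty\to K)$, and is isomorphic to it if $s$ is strict.

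The \emph{log geometric fiber} of $f\colon X\to S$ at $s$ is $X_s$. We say that $f$ is \emph{log geometrically connected} if $X_s$ is connected for every strict $s$. For saturated $f$, by (S1), this means that the underlying morphism of schemes has geometrically connected fibers, and then $X_s$ is connected for every $s$.

\subsection{The logarithmic fundamental group}

From now on a \emph{cover} is a finite Kummer \'etale morphism. The theory of covers is explained in \cite[\S\S 2--4]{illusie} for fs log schemes. It is extended in \cite[\S 4]{AHLS} to saturated log schemes, such as $X_s$. We recall its basic properties (see \cite[Theorem F]{AHLS} for a summary).

\begin{itemize}
\item[(G1)] Representable presheaves on the Kummer \'etale site of $Z$ are sheaves, and covers of $Z$ are equivalent to locally constant sheaves of finite sets. If $Z$ is connected and $z\to Z$ is a log geometric point, the functor
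$$
Y\longmapsto Y(z)=\Hom_Z(z,Y)
$$
identifies covers with finite continuous $\pik(Z,z)$-sets. Connected components correspond to orbits. The point $z$ has trivial fundamental group, and it lifts to some member of any Kummer \'etale covering family of $Z$.
\item[(G2)] Pullback along a strict morphism which is a universal homeomorphism is an equivalence on covers.
\item[(G3)] Let $(Z_i)$ be a cofiltered system of quasi-compact and quasi-separated fs log schemes, with affine transition maps and compatible charts. The category of covers of $\varprojlim Z_i$ is the colimit of the categories of covers of the $Z_i$. In particular, if the $Z_i$ are connected then so is the limit, and $\pik(\varprojlim Z_i)=\varprojlim\pik(Z_i)$.
\end{itemize}

In (G3) it is enough that compatible charts exist \'etale locally on one of the $Z_i$, because covers satisfy \'etale descent and descent data for a finite covering commute with filtered colimits. We need (G2) and (G3) only for part (2) of the theorem.

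As in any Galois category, a morphism induces a surjection on fundamental groups if and only if connected covers pull back to connected covers. Also, the fundamental group of a pointed connected cover $Y\to Z$ is the stabilizer of the base point in $Y(z)$ \cite[V.6]{SGA1}.

\section{Connected components of covers}

In this section we describe a cover of $X$ locally over $S$. This is all the geometry needed for part (1) of the theorem.

\begin{proposition}\label{prop:local}
Let $X\to S$ be a proper, finitely presented, log smooth and saturated morphism of fs log schemes, and let $Y\to X$ be a cover. Then $S$ has a Kummer \'etale covering family such that, for each member $U\to S$, there is a finite decomposition
$$
Y_U=\bigsqcup_{i\in I}Y_i
$$
in which every $Y_i\to U$ is proper and saturated, with geometrically connected fibers.
\end{proposition}

We start with a cancellation property of saturated homomorphisms (compare \cite[\S\S I.2--I.3]{tsuji}).

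\begin{lemma}\label{lemma:monoid}
Let $P\to R\subseteq Q$ be homomorphisms of saturated monoids, with $R=Q\cap R^\gp$. If $P\to Q$ is saturated, then so is $P\to R$.
\end{lemma}

\begin{proof}
Grade $\bZ[Q]$ by the group $A=Q^\gp/R^\gp$. The part of degree zero is $\bZ[R]$, and $\bZ[P]$ acts in degree zero. Given $P\to P'$, tensoring with $\bZ[P']$ over $\bZ[P]$ shows that $\bZ[R\oplus_PP']$ is the part of degree zero of $\bZ[Q\oplus_PP']$. In other words, $R\oplus_PP'$ is the preimage of $0$ under $Q\oplus_PP'\to A$. The preimage of $0$ under a homomorphism from an integral (resp.\ saturated) monoid to a group is integral (resp.\ saturated), and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We may assume that $S$ is affine, with a chart by a sharp fs monoid $P_0$. Then $Y$ is quasi-compact, so finitely many Kummer charts describe $Y\to X$. Hence there is an $n$ such that multiplication by $n$ carries every stalk of $\Mb_Y$ into the corresponding stalk of $\Mb_X$. Put
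$$
U=S\times_{\Spec k[P_0]}\Spec k[\tfrac1nP_0].
$$
This is a surjective cover of $S$. We claim that $Y_U\to U$ is saturated.

Fix a geometric point of $Y_U$. Let $R$ be the stalk of $\Mb_{Y_U}$ there, and let $P$ and $Q$ be the stalks of $\Mb_S$ and $\Mb_X$ at its images. The stalk of $\Mb_U$ is $\frac1nP$. Since $Y_U\to X$ is a cover, $Q\to R$ is Kummer, and we can view $R$ inside $Q^\gp\otimes\bQ$.

By the construction of fibered products, $R^\gp$ is generated by the images of the stalks of $\Mb_Y$ and $\Mb_U$. Therefore $nR^\gp\subseteq Q^\gp$, and we deduce that
$$
R=\tfrac1nQ\cap R^\gp.
$$
Indeed, if $r\in R$, then $nr\in Q^\gp$ has a positive multiple in the saturated monoid $Q$, so $nr\in Q$. Conversely, if $r\in R^\gp$ and $nr\in Q\subseteq R$, then $r\in R$ because $R$ is saturated.

Now multiplication by $n$ identifies the composite
$$
\tfrac1nP\longrightarrow R\subseteq\tfrac1nQ
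$$
with the saturated homomorphism $P\to Q$. By Lemma \ref{lemma:monoid}, $\frac1nP\to R$ is saturated, which proves the claim.

The morphism $Y_U\to U$ is also proper, finitely presented and log smooth, being the composite of the cover $Y_U\to X_U$ with $X_U\to U$. By (S2) and (S3), the underlying morphism of schemes factors as $\underline{Y_U}\to T\to\underline U$, where the first map has geometrically connected fibers and the second is finite \'etale. \'Etale locally on $U$, the scheme $T$ is a finite disjoint union of copies of $\underline U$. We take the $Y_i$ to be their preimages.
\end{proof}

\begin{corollary}\label{cor:clopen}
In the situation of Proposition \ref{prop:local}, the functor $V\mapsto\Clop(Y_V)$ on the Kummer \'etale site of $S$ is represented by a cover $C\to S$.
\end{corollary}

\begin{proof}
The functor is a sheaf, since $\Clop(Y_V)=\Hom_Y(Y_V,Y\sqcup Y)$. Let $U$ be as in the proposition and let $V\to U$ be Kummer \'etale. By (S1), each $Y_i\times_UV\to V$ is proper with connected fibers. So (S4) gives $\Clop(Y_V)=\Clop(V)^I$, naturally in $V$. Thus the sheaf is constant over $U$, with value $\{0,1\}^I$, and (G1) applies.
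\end{proof}

\section{The homotopy exact sequence}

We can now prove the theorem. Given $f\colon X\to S$ and log geometric points $s\to S$ and $x\to X_s$, we write
$$
G=\pik(X,x),\qquad \Pi=\pik(S,s),\qquad N=\ker(G\to\Pi).
$$

\begin{theorem}\label{thm:main}
Let $X$ and $S$ be connected fs log schemes, and let $f\colon X\to S$ be proper, finitely presented, log smooth, saturated and log geometrically connected. For all log geometric points $s\to S$ and $x\to X_s$, the sequence
$$
\pik(X_s,x)\longrightarrow \pik(X,x)\longrightarrow \pik(S,s)\longrightarrow 1
$$
is exact.
\end{theorem}

\begin{proof}
If $T\to S$ is a connected cover, then $X_T\to T$ is proper with connected fibers by (S1), so $X_T$ is connected by (S4). Hence $G\to\Pi$ is surjective.

Let $H\subseteq G$ be the image of $\pik(X_s,x)$, a closed subgroup. We have $H\subseteq N$, because $X_s\to S$ factors through $s$, whose fundamental group is trivial. For the opposite inclusion, it suffices to prove that
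\begin{equation}\label{eq:orbits}
\text{for every cover $Y\to X$, each $H$-orbit in $Y(x)$ is $N$-stable.}
\end{equation}
Indeed, taking $Y(x)=G/G'$ then gives $N\subseteq HG'$ for every open normal subgroup $G'$ of $G$, and the intersection of the groups $HG'$ is $H$.

Let $C\to S$ be the cover given by Corollary \ref{cor:clopen}, and let $W\subseteq Y\times_SC$ be the universal open and closed subset. Both $W$ and $Y\times_SC$ are covers of $X$, so
$$
W(x)\subseteq Y(x)\times C(s)
$$
is a $G$-stable subset. Here $G$ acts on $C(s)$ through $\Pi$.

Lift $s$ to one of the $U$ of Proposition \ref{prop:local}. By (S1), the $Y_i\times_Us$ are the connected components of the cover $Y_s\to X_s$. Their fibers $O_i$ at $x$ are therefore the $H$-orbits in $Y(x)$. The subset $Y_i\subseteq Y_U$ is the pullback of $W$ along a map $U\to C$. If $c_i\in C(s)$ denotes the composite $s\to U\to C$, we obtain
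$$
O_i=\{\,y\in Y(x) : (y,c_i)\in W(x)\,\}.
$$
The group $N$ preserves $W(x)$ and fixes $c_i$, so it preserves $O_i$. This proves \eqref{eq:orbits}.
\end{proof}

We turn to the case of a log point. The next lemma serves only to allow transcendental residue fields for $s$. It is the logarithmic form of \cite[X.1.8]{SGA1}, and the proof is the usual spreading out argument. Its last step is an easy special case of a theorem of Orgogozo recalled in \cite[\S 1.1]{lepage}.

\begin{lemma}\label{lemma:field}
Let $F\subseteq K$ be separably closed fields, and let $Z$ be a connected fs log scheme which is proper over $F$. Then $Z_K=Z\otimes_FK$ is connected, and $\pik(Z_K)\to\pik(Z)$ is an isomorphism.
\end{lemma}

\begin{proof}
By (G2) we may assume that both fields are algebraically closed. Connected $F$-schemes remain connected over $K$, which gives the first claim and surjectivity. For injectivity, we show that every cover $Y$ of $Z_K$ comes from $Z$.

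By (G3), $Y$ comes from $Z_A$ for a finitely generated $F$-subalgebra $A\subseteq K$. Let $B$ be the henselization of $A$ at a maximal ideal; its residue field is $F$. The $K$-algebra $B\otimes_AK$ is non-zero and ind-\'etale, so it has a $K$-point. Thus $A\to K$ factors through $B$, and $Y$ comes from $Z_B$.

A proper scheme over the henselian local ring $B$ is connected if and only if its closed fiber is \cite[18.5.19]{EGA}. Applying this to $Z_B$ and its covers, we see that the inclusion of the closed fiber induces a surjection $\pik(Z)\to\pik(Z_B)$. The projection $Z_B\to Z$ induces a left inverse, so both maps are isomorphisms. Hence every cover of $Z_B$ comes from $Z$.
\end{proof}

\begin{theorem}\label{thm:point}
Let $S$ be a log point with residue field $k$, and let $f\colon X\to S$ be a quasi-compact, quasi-separated and log geometrically connected morphism of fs log schemes. Let $s\to S$ be a strict log geometric point with residue field $K$, and let $x\to X_s$ be a log geometric point. If $f$ is proper, or if $K$ is algebraic over $k$, then the sequence
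$$
1\longrightarrow\pik(X_s,x)\longrightarrow \pik(X,x)\longrightarrow \pik(S,s)\longrightarrow 1
$$
is exact.
\end{theorem}

\begin{proof}
Fix a finite separable extension $k_0\subseteq K$ of $k$ over which $S$ becomes $\Spec(P\to k_0)$, with $P$ sharp. As in Section \ref{sec:fibers}, write $s=\Spec(P_\infty\to K)$. For a field $k_0\subseteq L\subseteq K$ put
$$
S_{n,L}=\Spec\Bigl(\tfrac1nP\to L[\tfrac1nP]/(P\setminus\{0\})\Bigr),
\qquad X_{n,L}=X\times_SS_{n,L}.
$$
Every non-trivial monomial in this ring is nilpotent, so $S_{n,L}$ has a single point, and there are compatible maps $s\to S_{n,L}$. A local chart $P\to Q$ of $f$ gives compatible local charts $(Q\oplus_P\frac1nP)^{\mathrm{sat}}$ of the $X_{n,L}$, so (G3) applies to them.

Suppose first that $K$ is algebraic over $k$. Let $i=(n,L)$ range over the pairs with $L/k$ finite and separable. The $S_i$ are pointed connected covers of $S$. The morphism $s\to\varprojlim S_i$ is strict and a universal homeomorphism, and hence so is $X_s\to\varprojlim X_i$. The transition maps between the $X_i$ are surjective covers, so $X_s$ surjects onto each $X_i$. It follows that the $X_i$ and $X$ are connected.

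Let $\Pi_i\subseteq\Pi$ and $G_i\subseteq G$ be the stabilizers of the base point of $S_i(s)=X_i(x)$. These are the fundamental groups of $S_i$ and $X_i$, and $G_i$ is the preimage of $\Pi_i$. By (G2) and (G3),
$$
\bigcap_i\Pi_i=\pik(s)=1
\qquad\text{and}\qquad
\pik(X_s,x)\cong\bigcap_iG_i=N.
$$
Moreover $G$ acts transitively on each $\Pi/\Pi_i$, because $X_i$ is connected. The $\Pi_i$ form a basis of neighborhoods of $1$, so the closed image of $G$ is all of $\Pi$. This settles the first case.

Now let $f$ be proper and $K$ arbitrary. Let $F$ be the separable closure of $k$ in $K$, and put $s_0=\Spec(P_\infty\to F)$. Each $X_{n,F}$ is proper over $F$, and it is connected because $X_{s_0}$ surjects onto it. Since $X_{n,K}=X_{n,F}\otimes_FK$, we get from (G2), (G3) and Lemma \ref{lemma:field} that
$$
\pik(X_s,x)=\varprojlim_n\pik(X_{n,K},x)\cong\varprojlim_n\pik(X_{n,F},x)=\pik(X_{s_0},x).
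$$
The first case, applied to $s_0$, concludes the proof.
\end{proof}

\begin{remark}\label{rmk:sharp}
The statement of \cite[Theorem 4.4]{talpo} allows any quasi-compact, log geometrically connected $f$, and puts no explicit condition on $s$. The following examples show that the qualifications in Theorem \ref{thm:point} cannot be omitted.

(a) \emph{Strictness of $s$.} Let $S=\Spec(\bN^2\to\bC)$ and let $B\to S$ be the log blow-up of the maximal ideal of $\bN^2$. This is a monomorphism of saturated log schemes, and $\underline B=\mathbb P^1$. Let $X\to B$ be a strict morphism given by a map of degree two from a smooth projective curve of genus two. Over a point of $X$ lying above a torus fixed point of $B$, the cover $X_{n,\bC}\to X$ has a single point. So these covers are connected, and the proper morphism $X\to S$ is log geometrically connected.

Let $x$ be a log geometric point at a ramification point of $X\to B$, and take for $s$ the composite $x\to S$. Then $X_s=X\times_Bx$ is a nilpotent thickening of $x$, so its fundamental group is trivial. But $N\neq1$, since $\Pi\cong\widehat\bZ^2$ is abelian while $G$ surjects onto the non-abelian \'etale fundamental group of $\underline X$.

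(b) \emph{The condition on $K$ when $f$ is not proper.} Take trivial log structures, $k=\overline{\mathbb F}_p$ and $X=\Spec k[t]$. For $a\in K\setminus k$, the cover $y^p-y=at$ of $X_K$ does not come from $X$. So the surjection $\pi_1(X_K)\to\pi_1(X)$ is not injective (see \cite[X.1.10]{SGA1}).

(c) \emph{Quasi-separatedness.} Take trivial log structures, $k=\bQ$ and $K=\overline\bQ$. Choose number fields $k_j$ of unbounded degree, and let $V$ be the spectrum of the graded ring $k\oplus\bigoplus_jt_jk_j[t_j]$, in which summands with different indices $j$ multiply to zero. The cone $V$ is geometrically connected, and the complement of its vertex is $V^\circ=\bigsqcup_j\mathbb G_{m,k_j}$. Glue two copies of $V$ along $V^\circ$ to obtain a quasi-compact, geometrically connected scheme $X$.

Now glue the trivial double covers of the two copies of $V_K$, exchanging the sheets along exactly one component of $\mathbb G_{m,k_j}\otimes_kK$ for each $j$. The resulting cover of $X_K$ has infinitely many non-isomorphic Galois conjugates. This rules out $\pi_1(X_K)\cong N$, since a continuous character $N\to\bZ/2$ has only finitely many conjugates under $G$.
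\end{remark}

\begin{remark}
If $f$ is proper and saturated, Theorem \ref{thm:point} does hold for every $s=\Spec(\Omega\to K)$. By (G2) we may take $K$ algebraically closed. Then $s$ is the limit of the log points $\Spec(P'\to K)$, where $P'$ ranges over the fs submonoids of $\Omega$ containing the image of $P$. By \cite[Theorem 0.2]{lepage}, base change from $\Spec(P\to K)$ to such a log point does not change the fundamental group of the strict log geometric fiber. Passing to the limit with (G3) reduces the claim to the strict case.
\end{remark}

\begin{remark}
The base field plays no essential role in Theorem \ref{thm:main}. We used it only to have $n$ invertible on $S$ in Proposition \ref{prop:local}. In general, the fiber of $Y$ over a point $t\in S$ is covered by finitely many Kummer charts whose indices are invertible at $t$. By properness these charts cover the preimage of a neighborhood of $t$, and we can take for $n$ the product of the indices after shrinking that neighborhood. The theorem therefore holds over any connected fs log scheme $S$.
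\end{remark}

\end{document}
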